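\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\bB}{\mathsf{B}}
\newcommand{\bC}{\mathsf{C}}
\newcommand{\bD}{\mathsf{D}}
\newcommand{\bE}{\mathsf{E}}
\newcommand{\bN}{\mathsf{N}}
\newcommand{\bP}{\mathsf{P}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\bU}{\mathsf{U}}
\newcommand{\bV}{\mathsf{V}}
\newcommand{\bW}{\mathsf{W}}
\newcommand{\bY}{\mathsf{Y}}
\newcommand{\bn}{\mathsf{n}}
\newcommand{\bw}{\mathsf{w}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bGm}{\mathbf{\Gamma}}
\newcommand{\vac}{v_\emptyset}
\newcommand{\gl}{\mathfrak{gl}_\infty}
\newcommand{\llang}{\langle\!\langle}
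\newcommand{\rrang}{\rangle\!\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}
\title{An elementary solution of the connection problem
for the Hilbert scheme of points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Overview}

The quantum differential equation (QDE) of the Hilbert scheme of $n$ points in
$\C^2$ is a linear ODE for a symmetric function of degree $n$. It has an
independent variable $q$ and two parameters $t_1,t_2$. Its solutions at the
singular point $q=0$ begin with Jack polynomials. Okounkov and Pandharipande
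\cite[Theorem 4]{OP} proved that at $q=-1$ the same solutions are Macdonald
polynomials in $e^{2\pi i t_1},e^{2\pi i t_2}$, multiplied by explicit
$\Gamma$-factors. This connection formula is restated below as Theorem
\ref{Tconnect}.

Their proof rests on operators that shift $t_1$ and $t_2$ by integers. To
construct and evaluate these, one needs the Gromov-Witten and Donaldson-Thomas
theories of local curves, the correspondence between them, and localization on
both sides \cite{GWDT,moop}. A geometric vanishing statement from \cite{QCHS}
is used as well.

We prove the formula, with its exact normalization, using no geometry and no
shift operators. There are three steps.
\begin{enumerate}
\item When $t_1$ is a positive integer, the QDE is solved by integrals over
products of circles. Their monodromy around $q=0$ can be read from the
integrand, and at $q=-1$ they factor.
\item A bounded holomorphic function on a half-plane that vanishes at the
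integers is zero. This lets us pass to arbitrary $t_1$ and shows that the
connection matrix is block triangular in the Schur basis.
\item Orthogonality determines the matrix from its diagonal blocks, and
Liouville's theorem determines the blocks.
\end{enumerate}
Apart from classical analysis, we use only the textbook facts about symmetric
functions listed in Sections \ref{s_fock} and \ref{s_mac}. The other theorems of
\cite{OP}, on the shift operators and on the full monodromy group, are neither
used nor reproved.

\subsection{Earlier work}

Several ideas are taken from \cite{OP}: letting $t_1\to\infty$ with $t_1+t_2$
fixed, treating this limit by Levinson's method \cite{Lev}, ordering partitions
by content, and comparing norms at the end.

The weight function of Section \ref{s_weight}, and the Casimir identity that
makes it work, come from Schechtman and Varchenko \cite{SV}. We twist their
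construction by the shift automorphism of $\gl$, in the spirit of \cite{Et}.
Our scalar integrand was suggested by the mirror symmetry of vertex functions
\cite{AO}, which plays no part in the proof. Integral solutions of the QDE for
cotangent bundles of flag varieties are given in \cite{TV}.

The connection formula is an input to \cite{PT}. Smirnov \cite{Sm} and Zhu
\cite{Zhu} study the monodromy by degenerating $K$-theoretic difference
equations, and \cite{Sm} quotes the formula from \cite{OP}. We know of no
earlier proof that avoids enumerative geometry.

\subsection{Fock space}\label{s_fock}

Let $\cF=\C[p_1,p_2,\dots]$ be the ring of symmetric functions, with vacuum
$\vac=1$, and set $\alpha_{-k}=p_k$ and $\alpha_k=k\,\partial/\partial p_k$ for
$k>0$. We fix a degree $n\ge1$. Matrices act on the degree $n$ part of $\cF$ and
are written in the Schur basis, so that $\alpha_k^T=\alpha_{-k}$. A sequence
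$\gamma_1,\gamma_2,\dots$ defines a ring homomorphism $p_k\mapsto\gamma_kp_k$,
which we denote by the same letter $\gamma$. The homomorphism
$p_k\mapsto t_1p_k$ is written $t_1^{\ell}$.

For a partition $\lambda$, let $h_\lambda$ be the product of its hook lengths,
and let
$$
\bn(\lambda)=\sum(i-1)\lambda_i\,,\qquad \ct(\lambda)=\bn(\lambda')-\bn(\lambda)\,.
$$
The content sum $\ct(\lambda)$ increases strictly along the dominance order. Let
$\cF_{\le r}$ be the span of the $s_\lambda$ with $|\lambda|=n$ and
$\ct(\lambda)\le r$. A matrix is \emph{filtered} if it preserves every
$\cF_{\le r}$. For any matrix $X$, we write $\gr X$ for the block diagonal matrix
formed by the entries $X_{\lambda\mu}$ with $\ct(\lambda)=\ct(\mu)$.

We also use the infinite wedge model of $\cF$, see \cite{KR}. In it,
$$
s_\lambda=\underline{\lambda_1-1}\wedge\underline{\lambda_2-2}\wedge\cdots\,,
\qquad \alpha_{-k}=\sum_{i\in\Z}E_{i+k,i}\quad(k\ne0)\,,
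$$
where the matrix units $E_{ij}$ span $\gl$, send $\underline{j}$ to
$\underline{i}$, and act by the Leibniz rule.

\subsection{The QDE}

Put $z=-q$ and $\kappa=t_1+t_2$, and let
$\bS=\frac12\sum_{j,k>0}\alpha_{-j}\alpha_{-k}\alpha_{j+k}$. The QDE is
$q\frac{d}{dq}\Psi=\MM_D\Psi$, where
$$
\MM_D=\kappa\sum_{k>0}\left(\frac k2\,\frac{z^k+1}{z^k-1}
-\frac12\,\frac{z+1}{z-1}\right)\alpha_{-k}\alpha_k+t_1t_2\,\bS-\bS^T\,.
$$
We work with the conjugate equation
\begin{equation}\label{qde}
z\frac{d}{dz}\Psi=\MM(z)\,\Psi\,,\qquad
\MM=t_1^{-\ell}\,\MM_D\,t_1^{\ell}\,.
\end{equation}
In terms of the functions $\rho_d=d\,z^d/(1-z^d)$, defined for integers
$d\ne0$, we have $\MM(z)=\MM(0)+\kappa\,\bD(z)$ with
$$
\MM(0)=t_2\,\bS-t_1\bS^T-\kappa\sum_{k>0}\frac{k-1}2\,\alpha_{-k}\alpha_k\,,
\qquad
\bD(z)=\sum_{k>0}(\rho_1-\rho_k)\,\alpha_{-k}\alpha_k\,.
$$
The matrix $\bD(z)/z$ is holomorphic for $|z|<1$ and at $z=1$.

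\subsection{Jack and Macdonald polynomials}\label{s_mac}

Set $\alpha=-t_1/t_2$ and $T_j=e^{2\pi it_j}$. Let $P^\alpha_\lambda$ be the
monic Jack polynomial, and let $P_\lambda$ be the monic Macdonald polynomial
with parameters $(T_1,T_2^{-1})$. To a square of $\lambda$ with arm $a$ and leg
$l$ we attach
$$
\bw=(a+1)t_1-l\,t_2\,,\qquad \bw'=a\,t_1-(l+1)t_2\,.
$$
The following facts are in \cite[Ch.~VI, \S\S4, 6, 10]{Mac} and \cite{St}.

Both $P_\lambda^\alpha$ and $P_\lambda$ equal $s_\lambda$ plus a combination of
the $s_\mu$ with $\mu<\lambda$ in the dominance order. The coefficients of
$P^\alpha_\lambda$ are rational in $\alpha$ and regular at $\alpha=1$, where
$P^1_\lambda=s_\lambda$. The integral form of the Jack polynomial is
$J_\lambda=\prod_\square(-\bw'/t_2)\,P_\lambda^\alpha$, and
\begin{equation}\label{eig}
\MM(0)\,P^\alpha_\lambda=-c(\lambda)\,P^\alpha_\lambda\,,\qquad
c(\lambda)=t_1\bn(\lambda')+t_2\,\bn(\lambda)=t_1\ct(\lambda)+\kappa\,\bn(\lambda)\,.
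\end{equation}

Starting from the form $(\,,\,)$ in which the Schur functions are orthonormal,
define two symmetric bilinear forms by
$$
\langle p_\lambda,p_\mu\rangle=(p_\lambda,p_\mu)\prod_j\alpha\,,\qquad
\llang p_\lambda,p_\mu\rrang=(p_\lambda,p_\mu)\prod_j
\frac{\sin\pi\lambda_jt_1}{-\sin\pi\lambda_jt_2}\,,
$$
where $j$ runs over the parts of $\lambda$. The second is $e^{-\pi in\kappa}$
times Macdonald's scalar product. The $P^\alpha_\lambda$ are orthogonal for the
first form and the $P_\lambda$ for the second, with
\begin{equation}\label{norms}
\langle P^\alpha_\lambda,P^\alpha_\lambda\rangle=\prod_\square\frac{\bw}{\bw'}\,,
\qquad
\llang P_\lambda,P_\lambda\rrang=\prod_\square\frac{\sin\pi\bw}{\sin\pi\bw'}\,.
\end{equation}

\section{Basic properties}

\subsection{The connection matrix}

Call $(t_1,t_2)$ \emph{resonant} if some difference $c(\lambda)-c(\mu)$ is a
positive integer. Away from resonance there is a unique power series
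$\cY(z)=1+O(z)$ with
\begin{equation}\label{frob}
z\frac{d}{dz}\cY=\MM(z)\,\cY-\cY\,\MM(0)\,.
\end{equation}
It converges for $|z|<1$, continues to $z=1$, and is invertible. It is
meromorphic in $(t_1,t_2)$, with poles only at resonances. The functions
$\cY(z)P^\alpha_\lambda z^{-c(\lambda)}$ solve \eqref{qde}. Our object of study is
\begin{equation}\label{defU}
\bU=\gamma^{-1}\,\cY(1)\,,\qquad
\gamma_k=k^{k\kappa}\,\frac{\Gamma(1-kt_2)}{\Gamma(1+kt_1)}\,.
\end{equation}

\subsection{Dualities}

A bar will denote the substitution $(t_1,t_2)\mapsto(-t_1,-t_2)$. Let
$X^\dagger=\omega X^T\omega$, where $\omega$ is the involution
$p_k\mapsto(-1)^{k-1}p_k$. Since $\omega s_\lambda=s_{\lambda'}$, we have
$X^\dagger_{\lambda\mu}=X_{\mu'\lambda'}$. Hence $\dagger$ takes filtered
matrices to filtered matrices.

\begin{Lemma}\label{Ldual}
We have $\bU(-t_2,-t_1)^\dagger=\bU(t_1,t_2)^{-1}$ and
$\llang\bU v,\overline{\bU}v'\rrang=\langle v,v'\rangle$.
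\end{Lemma}

\begin{proof}
Let $*$ denote the adjoint for $\langle\,,\,\rangle$. From $\bS^\dagger=-\bS^T$
and $\bS^*=\alpha\,\bS^T$ we get
$$
\MM(-t_2,-t_1)^\dagger=-\MM\,,\qquad \overline{\MM}^{\,*}=-\MM\,.
$$
Apply $\dagger$ and $*$ to \eqref{frob}. By uniqueness, both
$\cY(-t_2,-t_1)^\dagger$ and $\overline{\cY}^{\,*}$ equal $\cY^{-1}$. It remains
to note that $\gamma_k(-t_2,-t_1)=\gamma_k^{-1}$ and that
$\alpha\,\gamma_k\overline{\gamma}_k=-\sin\pi kt_1/\sin\pi kt_2$.
\end{proof}

\subsection{The Schur basis}

At $\kappa=0$, equation \eqref{eig} says that $\bC=\bS+\bS^T$ is the diagonal
matrix with entries $\ct(\lambda)$. We can write
\begin{equation}\label{defB}
\MM=-t_1\bC+\kappa\,\bB\,,\qquad
\bB(z)=\bS-\sum_{k>0}\frac{k-1}2\,\alpha_{-k}\alpha_k+\bD(z)\,.
\end{equation}
Observe that $\bB\,p_1^n=0$.

\begin{Lemma}\label{Lschur}
The matrix $\gr\bD$ is diagonal, and
$\int_0^1\bD_{\lambda\lambda}\,\frac{dz}z=\log h_\lambda$. Moreover,
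\begin{equation}\label{Bform}
\bB=\sum_{d\ne0}\rho_d\sum_{i>j}E_{i+d,j+d}\,E_{ji}
+(\textup{a diagonal matrix})\,.
\end{equation}
\end{Lemma}

\begin{proof}
We have $\alpha_{-k}\alpha_k=\sum_{i,j}E_{i+k,i}E_{j,j+k}$. The terms with $i=j$
are diagonal, and they count the hooks of length $k$. A term with $i\ne j$
changes the content sum by $k(i-j)\ne0$. This gives the first sentence, because
$\int_0^1(\rho_1-\rho_k)\,dz/z=\log k$.

Let $X_+$ and $X_-$ be the parts of $X$ that strictly raise and strictly lower
the content sum. By \eqref{eig}, $\bB(0)$ is $\bB(0)_-$ plus a diagonal matrix.
Also, $\bB(0)+\bB(0)^T=\bC+n-\sum k\,\alpha_{-k}\alpha_k$. Therefore
$\bB(0)_-=-\sum k\,(\alpha_{-k}\alpha_k)_-$. As $\rho_k+k=\rho_{-k}$, the
off-diagonal part of $\bB(z)$ is
$$
-\sum_{k>0}\Big[\rho_k\,(\alpha_{-k}\alpha_k)_++\rho_{-k}\,(\alpha_{-k}\alpha_k)_-\Big]\,.
$$
For $i\ne j$, the antisymmetry of the wedge gives
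$$
-E_{i+k,i}E_{j,j+k}=E_{i+k,j+k}E_{ji}=E_{ji}E_{i+k,j+k}\,.
$$
Use the middle expression when $i>j$ and the last one when $i<j$. These yield
the terms of \eqref{Bform} with $d=k$ and $d=-k$.
\end{proof}

\section{Monodromy at integer $t_1$}

\subsection{}

Let $e_{\lambda'}=\prod_a e_{\lambda'_a}$ be the product of elementary symmetric
functions. This section proves the following result.

\begin{Theorem}\label{Tint}
Suppose $\Re\kappa\le0$. There are numbers $\beta_k$, depending only on $k$ and
$\kappa$, with $\beta_1\ne0$ and with the following property. For every positive
integer $t_1$ and every $\lambda$, equation \eqref{qde} has a solution
$\xi_\lambda$ such that $z^{\kappa\,\bn(\lambda)}\xi_\lambda(z)$ is single-valued
in $0<|z|<1$ and
$$
\xi_\lambda(1)=\gamma\,\beta\,e_{\lambda'}\,.
$$
\end{Theorem}

\subsection{The integrals}\label{s_weight}

\subsubsection{}

For $X_1,\dots,X_n\in\gl$ and $v\in\cF$, define the weight function
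$$
\bW\big[X_1(y_1)\cdots X_n(y_n)\big]\,v=\sum_{\sigma\in S_n}
\frac{X_{\sigma(n)}\cdots X_{\sigma(1)}\,v}
{(y_{\sigma(1)}-1)(y_{\sigma(2)}-y_{\sigma(1)})\cdots(y_{\sigma(n)}-y_{\sigma(n-1)})}\,.
$$
Its poles in $y_j$ are simple. The residue is found by deleting $X_j(y_j)$ and
making the replacement
\begin{equation}\label{rules}
v\mapsto X_jv\quad\textup{at } y_j=1\,,\qquad
X_i\mapsto[X_j,X_i]\quad\textup{at } y_j=y_i\,.
\end{equation}

The operator $F_m=E_{m,m-1}$ adds a square of content $m$ if this is possible,
and gives zero otherwise. For $\mb\in\Z^n$, put $y_i=z^{m_i}x_i$ and define
$\phi_\mb(x)$ by
$$
\phi_\mb\,dx_1\cdots dx_n=
\bW\big[F_{m_1}(y_1)\cdots F_{m_n}(y_n)\big]\,\vac\;dy_1\cdots dy_n\,.
$$
If $\phi_\mb\ne0$, then the $m_i$ are the contents of a partition $\mu$ and
$\phi_\mb$ is a multiple of $s_\mu$. Thus $\phi=\sum_\mb\phi_\mb$ is a finite
sum. It is symmetric in $x_1,\dots,x_n$.

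\subsubsection{}

The scalar part of the integrand is
$$
\Phi=\prod_i x_i^{t_1}(1-x_i^{-1})^{\kappa}\prod_{j<i}K(x_j/x_i)^{-\kappa}\,,
\qquad K(u)=\frac{(1-u)^2}{(1-zu)(1-u/z)}\,.
$$
It is also symmetric, since $K(u)=K(1/u)$. For $0<|z|<1$, choose $R>|z|^{-2n}$
and set
$$
\xi_\lambda(z)=\frac1{(2\pi i)^n\prod_a\lambda'_a!}\oint\Phi\,\phi\;dx_1\cdots dx_n\,,
$$
where $\lambda'_a$ of the variables run over the circle $|x|=R^a$, for
$a=1,2,\dots$.

For two variables on different circles we arrange that $|u|<1$, and take
principal powers of the factors $1-u$, $1-zu$ and $1-u/z$. For two variables on
the same circle we take
$$
K(u)^{-\kappa}=z^{-\kappa}\,|1-u|^{-2\kappa}\,(1-zu)^{\kappa}(1-z/u)^{\kappa}\,.
$$
No $\phi_\mb$ has a pole on the torus of integration: we have $|m_i|<n$, and a
denominator $y_i-y_j$ with $m_i=m_j$ comes with the numerator $F_{m_i}^2=0$.

Rescaling one circle does not change the integral, by Cauchy's theorem. There
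are $\bn(\lambda)$ pairs of variables that share a circle, so
$z^{\kappa\,\bn(\lambda)}\xi_\lambda$ is single-valued.

\subsection{The differential equation}

\subsubsection{}

The vector field $\cD_\mb=z\partial_z-\sum m_ix_i\partial_{x_i}$ annihilates all
the $y_i$. With $y_0=1$, direct differentiation gives
\begin{equation}\label{defG}
\cD_\mb\log\Phi=-t_1\sum_im_i+\kappa\,G_\mb\,,\qquad
G_\mb=\sum_{d\ne0}\ \sum_{0\le j<i\le n}a_{ij}(d)\,\frac{d\,z^dy_j}{y_i-z^dy_j}\,.
\end{equation}
Here $a_{i0}(d)=-\delta_{m_i-d,\,0}$. For $j\ge1$, the number $a_{ij}(d)$ is $2$
if $m_i-d=m_j$, is $-1$ if $m_i-d=m_j\pm1$, and is $0$ otherwise. These are the
entries of the Cartan matrix. So if $H_m=E_{mm}-E_{m-1,m-1}$, then
\begin{equation}\label{cartan}
H_{m_i-d}\ \textup{ acts on }\ F_{m_{i-1}}\cdots F_{m_1}\vac\
\textup{ by the scalar }\ \sum_{0\le j<i}a_{ij}(d)\,.
\end{equation}

\begin{Proposition}\label{Pkey}
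We have $\sum_\mb G_\mb\,\phi_\mb=\bB\,\phi$.
\end{Proposition}

This implies that $\xi_\lambda$ solves the QDE. Indeed, for $\Re\kappa<-1$ the
function $\Phi$ is $C^1$ on the torus. The product $x_1\cdots x_n\,\phi_\mb$
depends only on the $y_i$, and the rotations $x_i\partial_{x_i}$ preserve the
measure $\prod dx_i/x_i$. Hence
$$
z\frac{d}{dz}\oint\Phi\,\phi\,dx=\sum_\mb\oint(\cD_\mb\Phi)\,\phi_\mb\,dx
=(-t_1\bC+\kappa\,\bB)\oint\Phi\,\phi\,dx\,.
$$
The integral is holomorphic in $\kappa$ for $\Re\kappa<0$ and continuous for
$\Re\kappa\le0$. The equation therefore holds whenever $\Re\kappa\le0$.

\subsubsection{}

We prove Proposition \ref{Pkey} by comparing residues. Consider a tree on the
vertices $0,1,\dots,n$ with root $0$, and let $\pi(i)$ be the parent of $i$. Then
\begin{equation}\label{tree}
\prod_{i=1}^n\frac1{y_i-y_{\pi(i)}}=\sum_\sigma
\frac1{(y_{\sigma(1)}-1)(y_{\sigma(2)}-y_{\sigma(1)})\cdots(y_{\sigma(n)}-y_{\sigma(n-1)})}\,,
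\end{equation}
where $\sigma$ runs over the orderings in which parents precede their children.
To see this, apply repeatedly, to two children $i,j$ of a vertex $k$, the identity
$$
\frac1{(y_i-y_k)(y_j-y_k)}=\frac1{(y_i-y_k)(y_j-y_i)}+\frac1{(y_j-y_k)(y_i-y_j)}\,.
$$
We call the terms on the right of \eqref{tree} \emph{chains}.

Let $\cV$ be the span of the products $\prod(x_i-z^{d_{ij}}x_j)^{-1}$ over the
edges of a tree, where $x_0=1$ and the $d_{ij}$ are arbitrary integers. Each
such product is proportional to the left side of \eqref{tree} for some $\mb$.
So $\cV$ is spanned by chains, which are indexed by pairs $(\sigma,\mb)$.

For $\bb\in\Z^n$, let $\Res_\bb$ be the result of taking residues at
$x_1=z^{-b_1}$, then at $x_2=z^{-b_2}$, and so on. It vanishes on every chain
except the one with $\sigma=1$ and $\mb=\bb$. Consequently, a symmetric element
of $\cV$ is determined by its residues $\Res_\bb$.

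Both sides of Proposition \ref{Pkey} are symmetric, and the entries of the right
side lie in $\cV$. For the left side, write
$$
\frac{z^dy_j}{y_i-z^dy_j}=\frac{z^d}{1-z^d}\left(1-\frac{y_i-y_j}{y_i-z^dy_j}\right).
$$
In a chain, $y_i-y_j$ is up to sign the sum of the denominators along the path
from $j$ to $i$. Each summand cancels one edge of that path, and the new edge
$y_i-z^dy_j$ restores a tree. So the entries of the left side lie in $\cV$ too.

\subsubsection{}

Fix $\bb$ and put $v_i=F_{b_i}\cdots F_{b_1}\vac$, so that $\Res_\bb\phi=v_n$.
We compute $\Res_\bb\,G_\mb\phi_\mb$ for each $\mb$.

If $\mb=\bb$, all residues are taken at $y_i=1$, where $G_\bb$ is regular. The
result is $G_\bb|_{y=1}\,v_n$. The scalar $G_\bb|_{y=1}$ is symmetric in the
$b_i$, so it depends only on the partition whose contents they are. This term is
thus a diagonal matrix applied to $v_n$.

If $\mb\ne\bb$, let $i$ be the first index with $d=m_i-b_i\ne0$. The first $i-1$
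residues replace $\vac$ by $v_{i-1}$. The next is taken at $y_i=z^d$, where only
$G_\mb$ has a pole. By \eqref{defG} and \eqref{cartan} it equals
$$
d\,z^d\;\bW\big[F_{b_i+d}(z^d)\,F_{m_{i+1}}(y_{i+1})\cdots F_{m_n}(y_n)\big]\,
H_{b_i}v_{i-1}\,.
$$
By \eqref{rules}, each later residue vanishes unless $m_j=b_j$ or $m_j=b_j+d$.
In the first case $F_{b_j}$ acts on the vector. In the second case
$\ad F_{b_j+d}$ acts on the matrix placed at $z^d$. At the end we are left with
an expression $\bW[X(z^d)]\,v=Xv/(z^d-1)$.

To record the answer, let $\Delta_m=\ad F_m\otimes1+1\otimes F_m$ act on
$\gl\otimes\cF$, and let $\mu_d(E_{ij}\otimes v)=E_{i+d,j+d}\,v$. The sum over
all $\mb\ne\bb$ is
\begin{equation}\label{offd}
-\sum_{d\ne0}\rho_d\;\mu_d\left(\sum_{i=1}^n\Delta_{b_n}\cdots\Delta_{b_{i+1}}
\big(F_{b_i}\otimes H_{b_i}v_{i-1}\big)\right).
\end{equation}

Now let $\Omega\,v=\sum_{i>j}E_{ij}\otimes E_{ji}\,v$, which is a finite sum. We
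have $\Omega\,\vac=0$, and the commutation relations of the $E_{ij}$ give
$$
\Delta_m\,\Omega\,v-\Omega\,F_mv=F_m\otimes H_mv\,.
$$
The inner sum in \eqref{offd} therefore telescopes to $-\Omega\,v_n$, and
\eqref{offd} becomes the sum in \eqref{Bform} applied to $v_n$. We conclude that
$\sum G_\mb\phi_\mb=\bB'\phi$, where $\bB'-\bB$ is diagonal.

\subsubsection{}

Summing over $\bb$ gives $\bB'p_1^n=\sum_\bb\Res_\bb\sum_\mb G_\mb\phi_\mb$. Up to
the factor $(2\pi i)^{-n}$, this is the integral of $\sum G_\mb\phi_\mb$ over a
torus $1\ll|x_1|\ll\dots\ll|x_n|$. As the ratios of the radii grow, $G_\mb\to0$
while $x_1\cdots x_n\,\phi_\mb$ stays bounded. Hence $\bB'p_1^n=0=\bB\,p_1^n$.
Every Schur function of degree $n$ occurs in $p_1^n$, so $\bB'=\bB$. This proves
Proposition \ref{Pkey}.

\subsection{The value at $z=1$}

\subsubsection{}

We first rewrite $\phi$ as a sum over permutations. Expand the action of the
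$F_{m_i}$ on the wedge by the Leibniz rule, and let $f(i)\in\{1,2,\dots\}$ be the
number of the factor on which $F_{m_i}$ acts. The operators acting on factor $a$
must have the indices $1-a,2-a,\dots$ in this order. Apply \eqref{tree} to trees
made of disjoint paths from the root. The result is
$$
x_1\cdots x_n\,\phi=\sum_f s_f\prod_a\chi_a\big(f^{-1}(a)\big)\,,\qquad
s_f=\underline{|f^{-1}(1)|-1}\wedge\underline{|f^{-1}(2)|-2}\wedge\cdots\,.
$$
Only finitely many $s_f$ are nonzero. Here $\chi_a(I)$ is the sum of
$r_{i_1}A_{i_1i_2}\cdots A_{i_{k-1}i_k}$ over all orderings $(i_1,\dots,i_k)$ of
$I$, where
$$
r_j=\frac{x_j}{x_j-z^{a-1}}\,,\qquad A_{ij}=\frac{zx_j}{zx_j-x_i}\,.
$$

Multiply $r_j$ and $A_{ij}$ by commuting variables $\varepsilon_j$ with
$\varepsilon_j^2=0$, and let $\mathbf 1$ be the column of ones. The generating
function of the $\chi_a(I)$ is then
$$
1+r(1-A)^{-1}\mathbf 1=\frac{\det(1-A+\mathbf 1r)}{\det(1-A)}
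=\exp\sum_{k>0}\frac{\tr A^k-\tr(A-\mathbf 1r)^k}{k}\,.
$$
Since $A_{ij}-r_j=A_{ij}\,(x_i/z-z^{a-1})/(x_j-z^{a-1})$, we obtain
\begin{equation}\label{cycles}
x_1\cdots x_n\,\phi=\sum_{\tau\in S_n}\sum_f s_f\prod_{I}\theta_{f(I)}(I)\,.
\end{equation}
In this formula $I$ runs over the cycles of $\tau$, the map $f$ is constant on
each cycle, and
$$
\theta_a(I)=\left(1-\prod_{i\in I}\frac{x_i/z-z^{a-1}}{x_i-z^{a-1}}\right)
\prod_{i\in I}A_{i,\tau(i)}\,.
$$
For fixed $\tau$, the Leibniz rule gives $\sum_fs_f=\prod_Ip_{|I|}$.

\subsubsection{}

Let $z=e^{-\delta}$ with $\delta\to0^+$, and take $R=2$. The function $\Phi$ stays
bounded, because $0\le K<1$ for two variables on the same circle. The first
factor of $\theta_a(I)$ is
$$
-\delta\sum_{i\in I}\frac{x_i}{x_i-1}+O(\delta^2)\,.
$$

Suppose a cycle $I$ meets two different circles. Then at least two of its
factors $A_{ij}$ are bounded. The others form disjoint paths, and each has
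$L^1$-norm $O(\log\delta^{-1})$ in either variable. So $\theta_a(I)\to0$ in $L^1$.

Suppose instead that a cycle of length $k$ lies on one circle. Write its
variables, in cyclic order, as $xe^{i\delta\eta_j}$ with $j\in\Z/k$, where
$\eta_1=0$ and $|\eta_j|\le\pi/\delta$. The $k$ factors $A_{ij}$ contribute
$\delta^{-k}$, the measure contributes $\delta^{k-1}$, and the first factor
contributes $\delta$. What remains is bounded by a constant times
$$
\prod_{j\in\Z/k}\frac1{1+\big||\eta_j|-|\eta_{j+1}|\big|}\,.
$$
For $k\ge2$ this is integrable over $\R^{k-1}$ by Young's inequality, since
$(1+|\eta|)^{-1}$ lies in $L^{k/(k-1)}$. We may therefore pass to the limit in
\eqref{cycles} by dominated convergence.

For variables in different cycles, $K\to1$ almost everywhere. Within a cycle, $K$
tends to $\eta^2/(1+\eta^2)$, where $\eta$ is the difference of the two
coordinates. So the integral factors over the cycles and no longer depends on
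$f$. A cycle of length $k$ contributes
$$
(-1)^{k-1}\beta'_k\oint x^{kt_1}(1-x^{-1})^{k\kappa}\,\frac{dx}{2\pi i\,(x-1)}
=(-1)^{k-1}\beta'_k\,\frac{\Gamma(1-kt_2)}{\Gamma(1+kt_1)\,\Gamma(1-k\kappa)}\,,
$$
by the binomial theorem. The constant $\beta_k'$ comes from the integral over the
$\eta_j$. It depends only on $k$ and $\kappa$, and $\beta'_1=1$. We will not need
to evaluate it.

Put $\beta_k=\beta'_k\,k^{-k\kappa}/\Gamma(1-k\kappa)$, so that the contribution is
$(-1)^{k-1}\beta_k\gamma_k$. Only those $\tau$ survive that permute the variables
within each circle. Since
$\sum_{\tau\in S_m}\sgn(\tau)\prod_Ip_{|I|}=m!\,e_m$, we find
$\xi_\lambda(1)=\gamma\beta\,e_{\lambda'}$. Theorem \ref{Tint} is proved.

\section{Connection problem}

\subsection{}

We state the formula in the normalization of \cite{OP}. Let $\bY^\lambda(q)$ be
the power series such that $\bY^\lambda(q)\,q^{-c(\lambda)}$ solves the QDE and
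$\bY^\lambda(0)=t_2^n\,t_1^\ell J_\lambda$. Define the homomorphisms $\bGm$ and
$\Upsilon$ by
$$
\bGm_k=\frac{2\pi i}{k}\,\frac{k^{k\kappa}}{\Gamma(kt_1)\,\Gamma(kt_2)}\,,\qquad
\Upsilon_k=\frac1{1-T_2^{-k}}\,,
$$
and set
$$
\mathsf G^\lambda=e^{\pi ic(\lambda)}\prod_\square
\frac1{\Gamma(1+\bw)\,\Gamma(1-\bw')}\,,\qquad
\mathsf H^\lambda=T_2^{\bn(\lambda)}\prod_\square\big(1-e^{2\pi i\bw'}\big)\;
\Upsilon P_\lambda\,.
$$
The numbers $\bw$ and $-\bw'$ are the tangent weights of the Hilbert scheme at
$\lambda$. Thus $\mathsf G^\lambda$ is the entry of the matrix
$\mathsf G_{\mathrm{DT}}$ of \cite{OP} at $q=-1$, and $\mathsf H^\lambda$ is the
Macdonald polynomial in Haiman's normalization.

\begin{Theorem}[Okounkov-Pandharipande]\label{Tconnect}
For every partition $\lambda$ of $n$,
$$
\bGm^{-1}\,\bY^\lambda(-1)\;\mathsf G^\lambda=(2\pi i)^{-n}\,\mathsf H^\lambda
$$
as meromorphic functions of $t_1$ and $t_2$.
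\end{Theorem}

\subsection{}

We will prove the theorem in the form
\begin{equation}\label{goal}
\bU\,P^\alpha_\lambda=g_\lambda\,P_\lambda\,,\qquad
g_\lambda=\prod_\square\frac{\Gamma(1+\bw)}{\Gamma(1+\bw')}\,.
\end{equation}
To see that this is equivalent, note that
$\bY^\lambda=\prod(-\bw')\,t_1^\ell\,\cY P^\alpha_\lambda$ and that
$t_1\gamma_k=T_2^{-k/2}\,\bGm_k\Upsilon_k$. Hence
$$
\bGm^{-1}\bY^\lambda(-1)=T_2^{-n/2}\prod_\square(-\bw')\;\Upsilon\,\bU P^\alpha_\lambda\,.
$$
The reflection formula, with $c(\lambda)-\sum\bw'=(2\bn(\lambda)+n)\,t_2$, gives
the remaining identity
$$
g_\lambda\,\mathsf G^\lambda\prod_\square(-\bw')
=T_2^{\bn(\lambda)+n/2}\prod_\square\frac{1-e^{2\pi i\bw'}}{2\pi i}\,.
$$

Both sides of \eqref{goal} are meromorphic, so it is enough to treat small
nonzero $\kappa\in i\R$. We fix such a $\kappa$ and regard everything as a
function of $t=t_1$. Every statement below also applies to $-\kappa$ and to all
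smaller degrees.

The numbers $\bw$ and $\bw'$ both have real part $(a+l+1)\Re t$. So
$\gamma^{\pm1}$ and $g_\lambda^{\pm1}$ are holomorphic for $\Re t>-1/n$. By
Stirling's formula,
\begin{equation}\label{stirling}
t^{n\kappa}\,\gamma\to1\,,\qquad t^{-n\kappa}g_\lambda\to h_\lambda^\kappa\,,
\qquad |t|\to\infty\,,\quad\Re t\ge0\,.
\end{equation}
Since $\kappa$ is imaginary, $\gamma^{\pm1}$ and $g_\lambda^{\pm1}$ are bounded
for $\Re t\ge0$.

\subsection{Asymptotics}

The matrix $\bU$ may have poles at resonances. The next lemma removes them from
the region $\cR=\{\Re t>0\,,\ |t|>1/(2n^2)\}$.

\begin{Lemma}\label{Llev}
If $\kappa$ is small enough, there is an invertible holomorphic matrix $\bV(t)$
on $\cR$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] $\bV$ and $\bV^{-1}$ are bounded.
\item[\textup{(b)}] $t^{-n\kappa}\,\bV\to\diag(h_\lambda^\kappa)$ as $t\to+\infty$.
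\item[\textup{(c)}] For nonresonant $t$, the matrix $\bU^{-1}\bV$ is filtered and
$\gr(\bU^{-1}\bV)=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\bP$ be the matrix with columns $P_\mu^\alpha$. On $\cR$ we have
$\alpha=t/(t-\kappa)$, so $\bP=1+O(\kappa/t)$. Put
$\widetilde\bD=\bP^{-1}\bD\,\bP$. The function
$\Psi_\lambda=z^{-c(\lambda)}\,\bP\,\psi(z)$ solves \eqref{qde} on $(0,1]$ provided
\begin{equation}\label{inteq}
\psi_\mu(z)=\delta_{\lambda\mu}+\kappa\int_{z_\mu}^z
(z/\zeta)^{c(\lambda)-c(\mu)}\,\big(\widetilde\bD\psi\big)_\mu(\zeta)\,\frac{d\zeta}{\zeta}\,.
\end{equation}
We choose $z_\mu=0$ if $\ct(\mu)\ge\ct(\lambda)$ and $z_\mu=1$ otherwise. Then the
power of $z/\zeta$ has modulus at most $1$, and $\widetilde\bD(\zeta)/\zeta$ is
bounded uniformly in $t$. The integral operator thus has norm $O(\kappa)$ on
bounded functions. For small $\kappa$, iteration gives a solution
$\psi_\mu=\delta_{\lambda\mu}+O(\kappa)$ that is holomorphic in $t$. Let $\bV$ be
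the matrix with columns $\gamma^{-1}\Psi_\lambda(1)$. Property (a) follows.

As $t\to+\infty$, equation \eqref{inteq} shows that $\psi_\mu=O(1/t)$ whenever
$\ct(\mu)\ne\ct(\lambda)$. By Lemma \ref{Lschur}, the equations for the remaining
components decouple up to an error $O(1/t)$. Hence
$$
\psi_\mu(1)\to\delta_{\lambda\mu}\exp\left(\kappa\int_0^1\bD_{\lambda\lambda}\,\frac{dz}z\right)
=\delta_{\lambda\mu}\,h_\lambda^\kappa\,.
$$
With \eqref{stirling}, this proves (b).

Finally, \eqref{inteq} gives $\psi_\mu(z)\to\delta_{\lambda\mu}$ as $z\to0$. So the
solution $\Psi_\lambda-\cY P^\alpha_\lambda z^{-c(\lambda)}$ is
$o(z^{-\Re c(\lambda)})$. It is therefore a combination of the solutions
$\cY P^\alpha_\mu z^{-c(\mu)}$ with $\ct(\mu)<\ct(\lambda)$, which proves (c).
\end{proof}

\subsection{Triangularity}

\begin{Proposition}\label{Ptri}
The matrix $\bU$ is filtered.
\end{Proposition}

\subsubsection{}

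Let $\mathsf{Mon}$ be the monodromy of \eqref{qde} along the loop that goes from
$z=1$ along the real axis, once around $z=0$, and back. It is entire in $t$. Put
$\bE=\gamma^{-1}\,\mathsf{Mon}\;\gamma$. For nonresonant $t$ we have
$\bU^{-1}\bE\,\bU=e^{2\pi i\MM(0)}$. By Lemma \ref{Llev}(c) and continuity,
\begin{equation}\label{monfil}
\bV^{-1}\bE\,\bV\ \textup{ is filtered}\,,\qquad
\gr\big(\bV^{-1}\bE\,\bV\big)=\diag\big(e^{-2\pi ic(\lambda)}\big)
\end{equation}
for all $t\in\cR$.

Now let $t$ be a positive integer. Then
$e^{-2\pi ic(\lambda)}=e^{-2\pi i\kappa\,\bn(\lambda)}$, and Theorem \ref{Tint}
says that $\beta e_{\lambda'}$ has this eigenvalue under $\bE$.

The eigenvalue for $\lambda=(1^n)$ is simple. The function $e_n=s_{(1^n)}$ spans
the lowest step of the filtration, so by \eqref{monfil} the vector $\bV e_n$ is
an eigenvector for this eigenvalue. Thus $\beta e_n$ is proportional to
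$\bV e_n$. But $\beta$ does not depend on $t$. Letting $t\to\infty$, we see from
Lemma \ref{Llev}(b) that $\beta e_n$ is proportional to $e_n$. Comparing the
coefficients of $p_n$ and $p_1^n$ gives $\beta_n=\beta_1^n$. The same holds in
every smaller degree, so $\beta$ acts in degree $n$ as a nonzero scalar.

\subsubsection{}

Define a matrix $\bN$, independent of $t$ and $\kappa$, by
$$
\bN\,e_{\lambda'}=\bn(\lambda)\,e_{\lambda'}\,.
$$
We have just shown that $\bE=e^{-2\pi i\kappa\bN}$ at positive integers $t$.
Because $\kappa$ is imaginary and nonzero, $\bN$ is then a polynomial in $\bE$.
So $\bV^{-1}\bN\,\bV$ is filtered at these points.

The entries of $\bV^{-1}\bN\,\bV$ are bounded and holomorphic on the half-plane
$\Re t>1/2$. The zeros of a nonzero function of this kind satisfy the Blaschke
condition \cite[Theorem 15.23]{Ru}, which the positive integers violate. Hence
$\bV^{-1}\bN\,\bV$ is filtered for all $t\in\cR$. By Lemma \ref{Llev}(c), the
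meromorphic matrix $\bU^{-1}\bN\,\bU$ is filtered as well.

Apply this conclusion at the parameters $(-t_2,-t_1)$, and then apply $\dagger$.
By Lemma \ref{Ldual}, the matrix $\bU^{-1}\bN^\dagger\bU$ is also filtered.

\subsubsection{}

Since $e_{\lambda'}$ equals $s_\lambda$ plus terms lower in the dominance order,
$\bN$ is filtered with $\gr\bN=\diag\bn(\lambda)$. Therefore
$Z=\bN^\dagger-\bN$ is filtered with $\gr Z=\bC$. It follows that $\cF_{\le r}$ is
the sum of the eigenspaces of $Z$ with eigenvalues at most $r$.

We have shown that $\bV\cF_{\le r}$ is invariant under $Z$. The eigenvalues of
$Z$ on this subspace are integers that depend continuously on $t$, so they are
constant. By Lemma \ref{Llev}(b) the subspace tends to $\cF_{\le r}$ as
$t\to+\infty$, so these eigenvalues are at most $r$. Hence
$\bV\cF_{\le r}=\cF_{\le r}$. Proposition \ref{Ptri} now follows from Lemma
\ref{Llev}(c).

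\subsection{The diagonal blocks}

\subsubsection{}

Take $t$ generic and let $r=\ct(\lambda)$. By Proposition \ref{Ptri}, the vector
$\bU P^\alpha_\lambda$ lies in $\cF_{\le r}$. By Lemma \ref{Ldual}, it is
orthogonal for $\llang\,,\,\rrang$ to $\overline{\bU}\cF_{\le r-1}=\cF_{\le r-1}$.
So it is a combination of the $P_\mu$ with $\ct(\mu)=r$. Reducing modulo
$\cF_{\le r-1}$ identifies the coefficients:
$$
\bU P^\alpha_\lambda=\sum_\mu g_\mu\,Q_{\mu\lambda}\,P_\mu\,,\qquad
Q=\diag(g_\mu)^{-1}\gr\bU\,.
$$
In the same way,
$\overline{\bU}P^\alpha_\lambda=\sum\overline{g}_\mu\overline{Q}_{\mu\lambda}P_\mu$.
It remains to show that $Q=1$.

Let $\nu$ be the diagonal matrix with entries $\nu_\lambda=\prod\bw/\bw'$. By
\eqref{norms} and the reflection formula,
$$
g_\lambda\,\overline{g}_\lambda\,\llang P_\lambda,P_\lambda\rrang
=\nu_\lambda=\langle P^\alpha_\lambda,P^\alpha_\lambda\rangle\,.
$$
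Lemma \ref{Ldual} therefore becomes
\begin{equation}\label{reflect}
Q^T=\nu\;\overline{Q}^{\,-1}\,\nu^{-1}\,.
\end{equation}

\subsubsection{}

There are no resonances in the strip $|\Re t|<1/n^2$, because
$|\ct(\lambda)-\ct(\mu)|<n^2$ and $\kappa$ is imaginary. So $Q^{\pm1}$ are
holomorphic in this strip. On $\cR$ we have $\gr\bU=\gr\bV$. By Lemma \ref{Llev}
and \eqref{stirling}, the matrices $Q^{\pm1}$ are holomorphic and bounded on
$\cR$, and $Q\to1$ as $t\to+\infty$. Together, these facts show that $Q^{\pm1}$
are holomorphic for $\Re t>-1/n^2$ and bounded for $\Re t\ge0$.

The same statement for $-\kappa$ shows that $\overline{Q}^{\,-1}$ is holomorphic
and bounded for $\Re t\le0$. The rational matrix $\nu$ has its zeros and poles on
the imaginary axis and tends to $1$ at infinity. By \eqref{reflect}, $Q$ is
holomorphic for $\Re t<0$, and is bounded there outside a disc.

Thus $Q$ is entire and bounded. By Liouville's theorem it is constant, and its
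limit as $t\to+\infty$ shows that $Q=1$. This proves \eqref{goal} and Theorem
\ref{Tconnect}.

\begin{thebibliography}{99}

\bibitem{AO} M.~Aganagic and A.~Okounkov, \emph{Elliptic stable envelopes},
J.\ Amer.\ Math.\ Soc.\ \textbf{34} (2021), 79--133.

\bibitem{Et} P.~Etingof, \emph{Representations of affine Lie algebras, elliptic
$r$-matrix systems, and special functions}, Comm.\ Math.\ Phys.\ \textbf{159}
(1994), 471--502.

\bibitem{KR} V.~Kac and A.~Raina, \emph{Bombay lectures on highest weight
representations of infinite dimensional Lie algebras}, World Scientific, 1987.

\bibitem{Lev} N.~Levinson, \emph{The asymptotic nature of solutions of linear
systems of differential equations}, Duke Math.\ J.\ \textbf{15} (1948), 111--126.

\bibitem{Mac} I.~Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{moop} D.~Maulik, A.~Oblomkov, A.~Okounkov, and R.~Pandharipande,
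\emph{Gromov-Witten/Donaldson-Thomas correspondence for toric 3-folds},
arXiv:0809.3976.

\bibitem{QCHS} A.~Okounkov and R.~Pandharipande, \emph{Quantum cohomology of the
Hilbert scheme of points in the plane}, arXiv:math/0411210.

\bibitem{GWDT} A.~Okounkov and R.~Pandharipande, \emph{The local Donaldson-Thomas
theory of curves}, arXiv:math/0512573.

\bibitem{OP} A.~Okounkov and R.~Pandharipande, \emph{The quantum differential
equation of the Hilbert scheme of points in the plane}, Transform.\ Groups
\textbf{15} (2010), 965--982, arXiv:0906.3587.

\bibitem{PT} R.~Pandharipande and H.-H.~Tseng, \emph{Higher genus Gromov-Witten
theory of the Hilbert scheme of points of the plane and CohFTs associated to
local curves}, arXiv:1707.01406.

\bibitem{Ru} W.~Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{SV} V.~Schechtman and A.~Varchenko, \emph{Arrangements of hyperplanes
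and Lie algebra homology}, Invent.\ Math.\ \textbf{106} (1991), 139--194.

\bibitem{Sm} A.~Smirnov, \emph{Quantum differential and difference equations for
$\mathrm{Hilb}^n(\C^2)$}, arXiv:2102.10726.

\bibitem{St} R.~Stanley, \emph{Some combinatorial properties of Jack symmetric
functions}, Adv.\ Math.\ \textbf{77} (1989), 76--115.

\bibitem{TV} V.~Tarasov and A.~Varchenko, \emph{$q$-Hypergeometric solutions of
quantum differential equations, quantum Pieri rules, and Gamma theorem},
arXiv:1710.03177.

\bibitem{Zhu} T.~Zhu, \emph{From quantum difference equation to Dubrovin
connection of affine type $A$ quiver varieties}, arXiv:2405.02473.

\end{thebibliography}
\end{document}
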